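\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}

\newcommand{\BC}{\mathbb C}
\newcommand{\BK}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\hR}{\hat{\mathcal R}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\bRig}{\underline{\mathrm{Rig}}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Rigid matrices with few parameters and small circuits}
\author{Claude}
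\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rigidity and the circuit complexity of a general point on a variety of $n\times n$ matrices of small dimension, a problem raised in \cite{KLPS,GHIL}. Our lower bounds use the recent theorem that the asymptotic spectrum of tensors contains Euclidean flats \cite{Flat}, which we quote without proof. For every $\delta>0$ we (i) exhibit matrices, whose entries are explicit forms of bounded degree in $O(n^\delta)$ variables, with general border rigidity $(n-r)^2-O(n^{2-c})$ at every rank $r$, (ii) show that these matrices have linear circuits of bounded depth and size $O(n^{1+\delta})$, so that even nearly maximal rigidity implies no polynomial improvement of Valiant's lower bound, (iii) exhibit a second such family whose general member needs linear circuits of size $n^2-O(n^{2-c})$, and (iv) derive all these lower bounds from a criterion on sums of unit vectors attached to a graph.
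\end{abstract}

\maketitle

\section{Introduction}

A generic $n\times n$ matrix is as rigid as possible, and its product with a vector costs $n^2$ operations. Both facts come from counting parameters. Valiant \cite{Val} asked for explicit matrices that are rigid, and showed that rigidity gives super-linear lower bounds for circuits of logarithmic depth. Kumar, Lokam, Patankar and Sarma \cite{KLPS} and Gesmundo, Hauenstein, Ikenmeyer and Landsberg \cite{GHIL} approached the question through algebraic geometry. They proposed an intermediate goal, with the $n$-parameter family of Vandermonde matrices as the test case.

\begin{problem}\label{prob}
Find a family of matrices, given by explicit polynomials of low degree in few variables, whose general member is maximally rigid, or at least rigid enough for Valiant's theorem.
\end{problem}

Using a recent theorem on the asymptotic spectrum of tensors (Theorem \ref{flat}), we solve Problem \ref{prob} with $n^\delta$ variables, for any $\delta>0$, and with rigidity that is maximal up to a term of lower order. One of our families has circuits of nearly linear size. It therefore also limits what rigidity can prove.

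\subsection{Why higher derivatives?}
Suppose every member of a family can be written $M(\theta)=P(\theta)Q(\theta)+Z(\theta)$, where $PQ$ has rank at most $r$ and $Z$ is supported on $s$ fixed entries. One derivative places the tangent space of the family inside a linear space of dimension at most $n^2-(n-r)^2+s$. For a family with fewer than $s$ parameters, a comparison of dimensions then says nothing.

Now let $M$ be multilinear in $k$ groups of variables, and differentiate once in each group. The left side becomes the tensor $T$ of coefficients of $M$. On the right, the Leibniz rule gives one term with values in the linear space above, and $2^k-2$ further terms. Each of these has rank at most $r$ across some bipartition of the factors of $T$. The bipartitions cross one another, so no single flattening controls the sum. Theorem \ref{flat} supplies a subadditive function on tensors that responds to all of them. We design $T$ so that each of the further terms is negligible for this function. The first term must then fill almost all of the space of matrices.

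Circuits and rigidity are recalled in \S\ref{circ}, and our two families are defined in \S\ref{vars}. After notation (\S\ref{notn}) and earlier work (\S\ref{prev}), the results are stated in \S\ref{results}. In \S\ref{formul} we formulate a criterion that involves only a graph and some unit vectors, and in \S\ref{matvar} we check it for both families. All the algebraic geometry is kept for \S\ref{geom}, where the criterion is proved.

\subsection{Linear circuits and rigidity}\label{circ}
\begin{definition}
A \emph{linear circuit} is a directed acyclic graph with complex labels on its edges, in which $n$ sources are the inputs and $n$ sinks are the outputs. It computes the matrix whose $(i,j)$ entry is the sum, over the paths from input $j$ to output $i$, of the product of the labels. Its \emph{size} is its number of edges, and its \emph{depth} is the length of its longest path.
\end{definition}

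For an unlabeled graph $\Gamma$, let $\Sigma_\Gamma\subset\Mat_n$ be the Zariski closure of the set of matrices computed by labelings of $\Gamma$. Let $\Rig_r(M)$ be the least number of entries of $M$ that must be changed to make its rank at most $r$. As in \cite{GHIL}, $\hR[n,r,s]$ is the Zariski closure of $\{M:\Rig_r(M)\le s\}$. The \emph{border rigidity} $\bRig_r(M)$ is the least $s$ with $M\in\hR[n,r,s]$. Every matrix has a circuit of size $n^2$ and satisfies
\[
\bRig_r(M)\le \Rig_r(M)\le (n-r)^2 .
\]

\subsection{The varieties we study}\label{vars}
In both families $n=q^L$, where $L$ is fixed and $q\ge2$ grows. Row and column indices are words of length $L$ over $[q]=\{1,\dots,q\}$.

\smallskip
\emph{Sweep matrices.} Consider $(\BC^q)^{\otimes L}\otimes\BC^q$, and call the last factor the \emph{bus}. Put $k=2L^3$. For $a\in[k]$, let $G_a$ act by a $q^2\times q^2$ matrix of new variables on two factors: the bus, and the factor $j\in[L]$ with $j\equiv a \pmod L$. On the other factors $G_a$ is the identity. Thus $G_1,\dots,G_k$ sweep $2L^2$ times across the $L$ factors. Define
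\begin{equation}\label{sweepdef}
M(\theta)=(\mathrm{id}\otimes e_1^*)\,G_k\cdots G_2G_1\,(\mathrm{id}\otimes e_1),
\end{equation}
the $n\times n$ block of the product in which the bus index is $1$ on both sides. Here $\theta$ stands for the variables, of which there are at most $2L^3n^{4/L}$.

\smallskip
\emph{Cube matrices.} Let $L=2^\ell\ge2$ and $b=\lceil 5\sqrt L\,\rceil$. Identify the $L$ positions of a word with the vertices of the $\ell$-dimensional cube graph. Define
\begin{equation}\label{cubedef}
M(\theta)_{x,y}=\sum_{z}\ \prod_{a}\theta_a\bigl(x_a,\;y_a,\;(z_e)_{e\ni a}\bigr).
\end{equation}
The product is over the vertices $a$ of the cube. The sum is over all ways to assign a word $z_e\in[q]^b$ to each edge $e$. The symbols $\theta_a(\cdots)$ are distinct variables, $Ln^{(2+\ell b)/L}$ in all. This exponent tends to $0$ as $\ell$ grows.

\subsection{Notation and conventions}\label{notn}
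The ground field is $\BC$, and logarithms are to base $2$. A statement holds for \emph{general} $\theta$ if it holds outside a proper Zariski closed set. The closed sets that arise below are defined over $\mathbb Q$, so any $\theta$ with algebraically independent coordinates is general.

Let $X$ be a finite set, whose elements we call \emph{sites}. An \emph{$X$-tensor} is an element of a product $\bigotimes_{x\in X}E_x$ of finite-dimensional vector spaces. Direct sums and tensor products of $X$-tensors are formed site by site. We write $T'\le T$ if $T'$ is obtained from $T$ by applying one linear map at each site. The \emph{unit tensor} is $\langle m\rangle=\sum_{i=1}^m\bigotimes_{x\in X}e_i$. The \emph{wire} $W_{x,y}(m)$ is $\sum_{i=1}^m e_i\otimes e_i$, with its two factors at the sites $x$ and $y$ and with one-dimensional spaces elsewhere. When $x=y$ it is equivalent to $\langle1\rangle$.

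Following Strassen \cite{Str}, a \emph{spectral point} is a function $\Phi$ from $X$-tensors to $\mathbb R_{\ge0}$ such that $\Phi(\langle1\rangle)=1$ and
\[
\Phi(T\oplus T')=\Phi(T)+\Phi(T'),\qquad
\Phi(T\otimes T')=\Phi(T)\Phi(T'),\qquad
T'\le T\ \Rightarrow\ \Phi(T')\le\Phi(T).
\]
For two tensors in the same space we have $T+T'\le T\oplus T'$. Hence $\Phi$ is subadditive.

\subsection{Previous work}\label{prev}
Rigidity owes its interest to the following result.

\begin{theorem}[Valiant \cite{Val}]\label{valiant}
Fix $\ep,\gamma>0$. If $\Rig_{\ep n}(M_n)\ge n^{1+\gamma}$, then linear circuits of fan-in two and depth $O(\log n)$ that compute $M_n$ have size $\Omega(n\log\log n)$.
\end{theorem}

The classical bound for explicit matrices is $\Omega(\frac{n^2}{r}\log\frac nr)$ \cite{Fri,SSS}, which is linear in $n$ when $r=\ep n$. Quadratic rigidity at rank $\ep n$ is known for matrices whose entries are $n^2$ independent algebraic numbers, such as square roots of distinct primes \cite{Lok06} or roots of unity of huge prime orders \cite{KLPS}. Kumar and Volk \cite{KV} proved that $\hR[n,\ep n,\ep n^2]$ has an equation of degree at most $n^3$ when $\ep$ is small, confirming a conjecture of \cite{GHIL}.

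Less is known for families with $O(n)$ parameters. Lokam \cite{Lok00} proved that a general Vandermonde matrix has rigidity $\Omega(n^2)$ at ranks up to a small multiple of $\sqrt n$. He used a method of Shoup and Smolensky \cite{SS}, who had obtained super-linear bounds for these matrices in circuits of restricted depth. General Vandermonde and Cauchy matrices are maximally rigid at ranks $1$ and $n-2$ \cite{GHIL}. Random Toeplitz matrices over $\mathbb F_2$ have rigidity $\Omega(n^3/(r^2\log n))$ for $\sqrt n\le r\le n/32$ \cite{GT}. None of these bounds reaches the range of Theorem \ref{valiant}. Several candidates are known to fall outside that range: Walsh--Hadamard matrices \cite{AW}, all complex Toeplitz matrices \cite{DL}, and Kronecker products of small matrices \cite{Alm,Kiv}. The general strategy of finding an explicit polynomial map whose image escapes the image of every simple map is due to Raz \cite{Raz}.

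Our tool comes from a 2026 preprint of OpenAI on the asymptotic spectrum. We need only the following finite form of it, over $\BC$.

\begin{theorem}[The flat theorem; {\cite[Thms.~1.1, 1.2]{Flat}}]\label{flat}
Let $X$ be a finite set of at least two points in a Euclidean space of any dimension. There are a number $\lambda>0$ and a spectral point $\Phi$ on $X$-tensors such that
\[
\Phi(W_{x,y}(2))=2^{\lambda|x-y|}\qquad\text{for all }x,y\in X .
\]
\end{theorem}

Our formulation is based on the account of Tomar \cite[\S\S1.2, 1.4, 2.2]{Tom}, who takes the planar case as a hypothesis. We use the theorem in dimensions greater than two. We do not reprove it, and, as in \cite{Tom}, each result that depends on it says so.

The known consequences of the flat theorem for linear maps are due to OpenAI, Tomar and others, and are surveyed in \cite[\S1]{Tom}. Walsh--Hadamard matrices need $\Omega(n\sqrt{\log n})$ gates in any depth and $n^{(1+\sqrt2)/2}$ edges in depth two. They have rigidity $\frac{n^2}{r}2^{\Omega(\sqrt{\log r})}$ at ranks up to a constant fraction of $n$. At $r=\ep n$ this bound is $n^{1+o(1)}$. From that work we borrow the idea of bounding $\Phi$ on a low-rank summand by realizing the summand with wires. The passage through higher derivatives, the criterion of \S\ref{formul} and the two families are, to our knowledge, new.

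\subsection{Our results}\label{results}
Fix $\delta>0$. Call a sequence of $n\times n$ matrices $M_n(\theta)$, $n\ge2$, a \emph{$\delta$-family} if its entries are multilinear forms of bounded degree, with coefficients $0$ and $1$, in $O(n^\delta)$ variables, and these forms can be written out in time polynomial in $n$. Implied constants depend only on $\delta$.

\begin{theorem}\label{main1}
Assume Theorem \ref{flat}. For every $\delta>0$ there are $c>0$ and a $\delta$-family $M_n(\theta)$ with the following properties.
\begin{enumerate}
\item For general $\theta$ and all $0\le r\le n$,
\begin{equation}\label{rigbound}
\bRig_r(M_n(\theta))\ \ge\ (n-r)^2-O(n^{2-c}).
\end{equation}
\item For every $\theta$, the matrix $M_n(\theta)$ has a linear circuit of size $O(n^{1+\delta})$ and bounded depth. It also has one of size $O(n^{1+\delta})$, fan-in two and depth $O(\log n)$.
\end{enumerate}
\end{theorem}

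We know of no earlier published family, given by explicit polynomials of polynomial degree in $O(n)$ variables, that is rigid in the range of Theorem \ref{valiant}. The same goes for matrices with circuits of size $n^{1+\delta}$ and rigidity above $n^{1+O(\delta)}$ at rank $\ep n$. Taken together, the two parts show that the conclusion of Valiant's theorem is the best possible up to a factor $n^{o(1)}$.

\begin{corollary}\label{barrier}
Assume Theorem \ref{flat}. Fix $0<\ep<1$, $\kappa<(1-\ep)^2$ and $\delta>0$. The inequality $\bRig_{\ep n}(M_n)\ge\kappa n^2$ does not imply that linear circuits for $M_n$ have size $\Omega(n^{1+\delta})$. This remains so if the circuits must have bounded depth, or fan-in two and logarithmic depth.
\end{corollary}

One may also let $\delta$ tend to zero.

\begin{corollary}\label{slow}
Assume Theorem \ref{flat}. There is a family of $n\times n$ matrices with $n^{o(1)}$ parameters, all computed by linear circuits of size $n^{1+o(1)}$ and depth $o(\log\log n)$, whose general member satisfies $\bRig_r\ge(n-r)^2-o(n^2)$ uniformly in $r$.
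\end{corollary}

The second family is at the opposite extreme of circuit size.

\begin{theorem}\label{main2}
Assume Theorem \ref{flat}. For every $\delta>0$ there are $c>0$ and a $\delta$-family $M_n(\theta)$ such that, for general $\theta$, the bound \eqref{rigbound} holds for all $r$ and every graph $\Gamma$ with $M_n(\theta)\in\Sigma_\Gamma$ has at least $n^2-O(n^{2-c})$ edges.
\end{theorem}

The depth and the labels are unrestricted in Theorem \ref{main2}. For comparison, the lower bound in \cite[\S4.1]{GHIL} for a general point of a variety is the dimension of the variety, which here is $O(n^\delta)$.

These results do not give explicit rigid matrices in Valiant's sense. The polynomials are explicit, but we do not produce a point $\theta$ with small integer coordinates at which the bounds hold.

\subsection{Future work}
By \eqref{rigbound}, for suitable $\ep$ some equation of $\hR[n,\ep n,\ep n^2]$ does not vanish on the sweep matrices. If one of polynomial degree had this property, then $O(n^\delta\log n)$ random bits would suffice to choose a rigid integer matrix. We do not know whether the equations of \cite{KV} include one. It would also be interesting to lower the size in Corollary \ref{slow} to $n(\log n)^{O(1)}$, and to treat positive characteristic, where our use of derivations breaks down.

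\section{Geometric formulation}\label{formul}

\subsection{Wiring diagrams}
\begin{definition}
A \emph{diagram} $\cD$ is a finite multigraph without loops on the vertex set $\{\row,\col\}\cup[k]$, where $k\ge2$. The vertices $\row$ and $\col$ are not adjacent and have the same degree $L\ge1$. Each edge has two \emph{ends}, one at each of its vertices. We write $H$ for the set of all ends, and $H(U)$ for the set of ends at the vertices in a set $U$.
\end{definition}

Given $q\ge2$, attach a copy of $\BC^q$ to each end. Let $V_u$ be the tensor product of the copies at the vertex $u$. Then $V_\row\otimes V_\col=\Mat_n$ with $n=q^L$. Taking one factor $\sum_{i=1}^q e_i\otimes e_i$ for each edge gives a tensor
\[
T_{\cD,q}\in\bigotimes_{h\in H}\BC^q=\Mat_n\otimes V_1\otimes\cdots\otimes V_k .
\]
Contracting it with $\theta=(\theta_1,\dots,\theta_k)\in V_1^*\times\cdots\times V_k^*$ gives a matrix $M(\theta)$. Its entries are multilinear forms of degree $k$ with coefficients $0$ and $1$. They have one monomial for each labeling of the edges by $[q]$, so for fixed $\cD$ they can be written out in time polynomial in $n$. Let $\cN_{\cD,q}\subset\Mat_n$ be the closure of the image of $\theta\mapsto M(\theta)$. This is an irreducible variety.

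For a set $U$ of vertices, the \emph{rank across $U$} of a tensor in $\bigotimes_{h\in H}\BC^q$ is its rank as an element of $\bigl(\bigotimes_{u\in U}V_u\bigr)\otimes\bigl(\bigotimes_{u\notin U}V_u\bigr)$.

\subsection{Forces}
\begin{definition}
A \emph{placement} of $\cD$ assigns to each end $h$ a unit vector $p(h)$ in a Euclidean space, subject to two conditions:
\begin{enumerate}
\item the two ends of each edge receive opposite vectors;
\item all ends at $\row$ and all ends at $\col$ receive one and the same vector $v_0$.
\end{enumerate}
The \emph{force} on a set $U$ of vertices is $F(U)=\sum_{h\in H(U)}p(h)$.
\end{definition}

Edges with both ends in $U$ contribute nothing to $F(U)$. The following criterion is proved in \S\ref{proofcrit}.

\begin{theorem}\label{crit}
Assume Theorem \ref{flat}. For each diagram $\cD$ with a placement there are $c,C>0$ such that the following hold for all $q\ge2$, where $n=q^L$.
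\begin{enumerate}
\item[(a)] Suppose $|F(\{\row\}\cup A)|>L$ for all nonempty $A\subsetneq[k]$. If $0\le r\le n$ and $\cN_{\cD,q}\subset\hR[n,r,s]$, then $s\ge(n-r)^2-Cn^{2-c}$.
\item[(b)] Suppose $|F(B)|>2L$ for all $B\subsetneq[k]$ with $|B|\ge k/2$, and $|F(\{\row\}\cup A)|>2L$ for all $A\subset[k]$ with $k/4\le|A|\le3k/4$. If $\cN_{\cD,q}\subset\Sigma_\Gamma$, then $\Gamma$ has at least $n^2-Cn^{2-c}$ edges.
\end{enumerate}
\end{theorem}

For intuition, think of each edge as a taut string through the origin. A tensor of rank at most $q^L$ across $U$ can be rebuilt by tying the strings of $U$ into one knot, tying the others into a second knot, and joining the knots by $L$ strings. If the force on $U$ exceeds $L$, the knots move apart and the total length drops.

\begin{example}
Let $k=2$. Join $\row$ to $1$ by $L$ edges, $1$ to $2$ by $b$ edges, and $2$ to $\col$ by $L$ edges. Then $\cN_{\cD,q}$ consists of the matrices of rank at most $q^b$. If the $b$ middle ends at the vertex $1$ are placed at one point, both forces in (a) have norm $b$. So the criterion applies when $b>L$. When $b<L$ its conclusion is indeed false for large $q$.
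\end{example}

\section{Varieties of matrices}\label{matvar}

\subsection{The sweep variety}
Put $m=2L^2$, so that $k=mL$. For $i\in[m]$, call the vertices $(i-1)L+1,\dots,iL$ the \emph{$i$-th sweep}. The matrix \eqref{sweepdef} is $M(\theta)$ for the diagram with the following edges:
\begin{itemize}
\item for each $j\in[L]$, the $m+1$ edges of the path $\col,\ j,\ j+L,\ \dots,\ j+(m-1)L,\ \row$;
\item for $1\le a<k$, a \emph{bus edge} from $a$ to $a+1$.
\end{itemize}
Here $\theta_a$ holds those variables of $G_a$ that occur in \eqref{sweepdef}.

\begin{proposition}\label{sweepforce}
This diagram has a placement with $|F(\{\row\}\cup A)|^2\ge L^2+\frac12$ for all nonempty $A\subsetneq[k]$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_m,g_1,\dots,g_{k-1}$ be orthonormal, and define the unit vectors
\[
v_i=\frac1{\sqrt m}\,(-f_1-\cdots-f_i+f_{i+1}+\cdots+f_m),\qquad 0\le i\le m .
\]
Number the edges of each of the $L$ paths by $0,\dots,m$, starting from $\col$. On edge number $i$, place the end nearer to $\col$ at $v_i$ and the other end at $-v_i$. The ends at $\col$ are then at $v_0$, and those at $\row$ are at $-v_m=v_0$. Place the ends of the bus edge from $a$ to $a+1$ at $g_a$ and $-g_a$.

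The two path ends at a vertex of the $i$-th sweep sum to $v_i-v_{i-1}=-2f_i/\sqrt m$. Let $\alpha_i$ be the number of elements of $A$ in the $i$-th sweep. Let $\beta$ be the number of bus edges with exactly one end in $A$. Since $F(\{\row\})=Lv_0$, we obtain
\[
|F(\{\row\}\cup A)|^2=\frac1m\sum_{i=1}^m(L-2\alpha_i)^2+\beta .
\]
We have $(L-2\alpha_i)^2=L^2$ unless $0<\alpha_i<L$. A sweep with $0<\alpha_i<L$ contains one of the $\beta$ bus edges, so there are at most $\beta$ such sweeps. The right side is therefore at least $L^2-\beta L^2/m+\beta=L^2+\beta/2$. Finally $\beta\ge1$, because the bus edges connect $[k]$.
\end{proof}

\begin{proposition}\label{sweepcirc}
Every sweep matrix has a linear circuit of depth $k$ and size at most $knq^3$. It also has one of fan-in two, depth at most $k\lceil2\log q\rceil$ and size at most $2knq^3$.
\end{proposition}

\begin{proof}
Each $G_a$ has $nq$ rows, with at most $q^2$ nonzero entries in each. Use one layer of edges for each factor of \eqref{sweepdef}, absorbing the inclusion and the projection into the first and last layers. For the second assertion, replace each sum of at most $q^2$ terms by a balanced binary tree.
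\end{proof}

\subsection{The cube variety}
The matrix \eqref{cubedef} is $M(\theta)$ for the following diagram with $k=L$. The set $[k]$ is the vertex set of the cube, and each edge of the cube is replaced by $b$ parallel edges. Each $a\in[k]$ is joined by one edge to $\row$ and by one edge to $\col$.

\begin{proposition}\label{cubeforce}
This diagram has a placement that satisfies the hypotheses of both parts of Theorem \ref{crit}.
\end{proposition}

\begin{proof}
Take orthonormal vectors $v_0$ and $g_e$, where $e$ runs over the edges of the cube. Place the ends at $\row$ and $\col$ at $v_0$, and the opposite ends at $-v_0$. For the $b$ edges over $e$, place the ends at one vertex of $e$ at $g_e$ and those at the other vertex at $-g_e$. Let $\beta(A)$ be the number of edges of the cube that leave $A\subset[k]$. Then
\[
|F(A)|^2=4|A|^2+b^2\beta(A),\qquad
|F(\{\row\}\cup A)|^2=(L-2|A|)^2+b^2\beta(A).
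\]
Put $d=\min(|A|,L-|A|)$. The edge-isoperimetric inequality for the cube \cite{Har} gives $\beta(A)\ge d$. Recall that $b^2\ge25L$.

If $A$ is nonempty and proper, then $|F(\{\row\}\cup A)|^2\ge(L-2d)^2+25Ld>L^2$. If $L/2\le|A|<L$, then $|F(A)|^2\ge4(L-d)^2+25Ld>4L^2$. If $L/4\le|A|\le3L/4$, then $|F(\{\row\}\cup A)|^2\ge25L^2/4>4L^2$.
\end{proof}

\subsection{Matrices of every size}\label{allsizes}
\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For Theorem \ref{main1}, take sweep matrices with $4/L\le\delta$. For Theorem \ref{main2}, take cube matrices with $(2+\ell b)/L\le\delta$.

Suppose first that $n=q^L$. For a given $n$ there are finitely many varieties $\hR[n,r,s]$, and finitely many varieties $\Sigma_\Gamma$ with $\Gamma$ of size at most $n^2$. For general $\theta$, the matrix $M(\theta)$ lies in one of them only if $\cN_{\cD,q}$ does. The lower bounds now follow from Theorem \ref{crit} with Propositions \ref{sweepforce} and \ref{cubeforce}. The upper bounds are Proposition \ref{sweepcirc}.

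For arbitrary $n\ge2$, put $q=\lceil n^{1/L}\rceil$ and $n'=q^L\le n+2^Ln^{1-1/L}$. Let $M_n$ be the upper left $n\times n$ block of the $n'\times n'$ matrix $M$. The number of entries outside this block is $\Delta=O(n^{2-1/L})$. Changing them to zero shows that $M_n\in\hR[n,r,s]$ implies $M\in\hR[n',r,s+\Delta]$. Giving each of them its own edge shows that $M_n\in\Sigma_\Gamma$ implies $M\in\Sigma_{\Gamma'}$, where $\Gamma'$ has $\Delta$ more edges than $\Gamma$. So the lower bounds pass to $M_n$, with $\min(c,1/L)$ in place of $c$. A circuit for $M$ restricts to one for $M_n$.
\end{proof}

Corollary \ref{barrier} is Theorem \ref{main1} with $\delta/2$ in place of $\delta$.

\begin{proof}[Proof of Corollary \ref{slow}]
Use the same construction with $L=\lfloor(\log\log n)^{1/4}\rfloor$. Then $k=o(\log\log n)$ and $q=n^{o(1)}$, which gives the number of parameters, the size and the depth. The constants of Theorem \ref{crit}(a) are those of Proposition \ref{price} below, with $J<2^k$, $w\le4k+2L$ and $\mu\ge1/(6L)$. So $C$ and $1/c$ are both at most $(\log n)^{o(1)}$. Hence $C(n')^{2-c}$ and $\Delta$ are $o(n^2)$.
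\end{proof}

\section{Geometry}\label{geom}

\subsection{Standard facts on limits}
We need two facts about Zariski closures. For the first, see also \cite[\S20.6]{BCS}.

\begin{lemma}\label{curve}
Let $\BK$ be an algebraically closed field, let $f:\BK^N\to\BK^{N'}$ be a polynomial map, and let $y$ lie in the closure of its image. There is $z\in\BK((\ep))^N$ such that $f(z)$ has coordinates in $\BK[[\ep]]$ and constant term $y$.
\end{lemma}

\begin{proof}
The closure of the graph of $f$ in $\mathbb P^N\times\BK^{N'}$ is irreducible, and it contains a point over $y$. Choose an irreducible curve in this closure that passes through the point and meets the graph. Let $z$ be the expansion of the coordinates of $\BK^N$ in a local parameter, at a point of the normalized curve lying over the chosen point.
\end{proof}

The second fact and its proof are due to Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite{CHNVZ}.

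\begin{lemma}\label{closed}
Let $\Phi$ be a spectral point, and let $\mathcal Z$ be a subset of a fixed space $\bigotimes_{x\in X}E_x$. If $\Phi\le B$ on $\mathcal Z$, then $\Phi\le B$ on the Zariski closure of $\mathcal Z$.
\end{lemma}

\begin{proof}
Let $N$ be the dimension of the space, and let $T$ lie in the closure. Every form of degree $j$ that vanishes on $\mathcal Z$ vanishes at $T$. So $T^{\otimes j}$ lies in the span of the $j$-th powers of elements of $\mathcal Z$. This span has dimension at most $(j+1)^N$, whence $\Phi(T)^j\le(j+1)^NB^j$. Let $j$ tend to infinity.
\end{proof}

\subsection{Derivatives of decompositions}
This subsection does not use Theorem \ref{flat}. Fix $\cD$ and $q$, and write $T=T_{\cD,q}$ and $\cN=\cN_{\cD,q}$.

Given sets of vertices $U_1,\dots,U_J$ and integers $d,\rho\ge0$, let $\mathcal Z(d;\rho;U_1,\dots,U_J)$ be the Zariski closure of the set of sums
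\begin{equation}\label{decomp}
T_0+T_1+\cdots+T_J ,
\end{equation}
where $T_0$ has rank at most $d$ across $\{\row,\col\}$ and $T_i$ has rank at most $q^\rho$ across $U_i$ for $i\ge1$. Repetitions among the $U_i$ are allowed.

\begin{proposition}\label{jets}
\leavevmode
\begin{enumerate}
\item[(a)] Let $U_1,\dots,U_J$ be the sets $\{\row\}\cup A$ with $A\subsetneq[k]$ nonempty. If $r\le n$ and $\cN\subset\hR[n,r,s]$, then $T\in\mathcal Z(n^2-(n-r)^2+s;\,L;\,U_1,\dots,U_J)$.
\item[(b)] There is a list $U_1,\dots,U_J$, depending only on $k$ and consisting of sets of the two kinds in Theorem \ref{crit}(b), with the following property. If $\Gamma$ has $s\le n^2$ edges and $\cN\subset\Sigma_\Gamma$, then $T\in\mathcal Z(s;\,2L;\,U_1,\dots,U_J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with the part common to both assertions. Regard the coordinates $\theta_{a,\alpha}$ of the $\theta_a$ as indeterminates, and let $\BK$ be an algebraic closure of $\BC(\theta)$. As the characteristic is zero, the derivations $\partial/\partial\theta_{a,\alpha}$ extend uniquely to $\BK$. The extensions commute, because their commutators are derivations that vanish on $\BC(\theta)$. Extend them to $\BK((\ep))$ coefficient by coefficient.

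For a matrix $Y$ over $\BK((\ep))$ and a set $A\subset[k]$, let $\partial_AY$ be the array of matrices
\[
\Bigl(\prod_{a\in A}\frac{\partial}{\partial\theta_{a,\alpha_a}}\Bigr)Y ,
\]
indexed by the tuples $(\alpha_a)_{a\in A}$. We view it as a matrix with entries in $\bigotimes_{a\in A}V_a$, with scalars extended to $\BK((\ep))$. Multilinearity gives $\partial_{[k]}M(\theta)=T$.

Suppose $\cN$ lies in the closure of the image of a polynomial map $f:\BC^N\to\Mat_n$. The kernel of $f^*$ commutes with extension of scalars, so $M(\theta)$ lies in the closure of $f(\BK^N)$. Lemma \ref{curve} gives $z\in\BK((\ep))^N$ with $f(z)=M(\theta)+O(\ep)$. Hence
\[
T':=\partial_{[k]}f(z)=T+O(\ep).
\]
It suffices to write $T'$ in the form \eqref{decomp} over $\BK((\ep))$. Indeed, over every field the sums \eqref{decomp} are the values of one polynomial map with integer coefficients. An equation of $\mathcal Z$ vanishes identically when composed with this map. So it vanishes at $T'$, and at $T$ after setting $\ep=0$.

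\smallskip
(a) Since $\cN$ is irreducible, there is one set $S$ of at most $s$ positions such that $\cN$ lies in the closure of the image of $f(P,Q,Z)=PQ+Z$. Here $P$ is $n\times r$, $Q$ is $r\times n$, and $Z$ is supported on $S$. Write $z=(P,Q,Z)$. The Leibniz rule gives
\[
T'=\bigl(P\,\partial_{[k]}Q+(\partial_{[k]}P)\,Q+\partial_{[k]}Z\bigr)
+\sum_{\emptyset\ne A\subsetneq[k]}(\partial_AP)(\partial_{[k]\setminus A}Q).
\]
Every matrix in the array in parentheses is the sum of a matrix that maps $\ker Q$ into $\operatorname{im}P$ and a matrix supported on $S$. Such sums form a vector space of dimension at most $n^2-(n-r)^2+s$. This bounds the rank of the first term across $\{\row,\col\}$. The term indexed by $A$ is a sum of $r$ products of a column of $\partial_AP$ with a row of $\partial_{[k]\setminus A}Q$. Its rank across $\{\row\}\cup A$ is thus at most $r\le q^L$.

\smallskip
(b) Let $z=(z_e)$ be the edge labels. For an edge $e$, let $D_e$ be the matrix unit whose row is the head of $e$ and whose column is its tail. Put $D=\sum_ez_eD_e$ and $Y=(I-D)^{-1}$. Since $D$ is nilpotent, $Y$ is polynomial in the labels. The circuit computes $f(z)=\Pi Y\Pi'$, where the constant matrices $\Pi$ and $\Pi'$ select the outputs and the inputs. Every derivation satisfies $\partial Y=Y(\partial D)Y$, so by induction
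\[
T'=\sum_{(B_1,\dots,B_j)}\Pi\,Y(\partial_{B_1}D)\,Y(\partial_{B_2}D)\cdots Y(\partial_{B_j}D)\,Y\,\Pi' .
\]
The sum is over the ordered partitions of $[k]$ into nonempty blocks. We assign a set of vertices to each term.

The term with $j=1$ takes values in the span of the $s$ matrices $\Pi YD_eY\Pi'$. It has rank at most $s$ across $\{\row,\col\}$, and we take it as $T_0$.

Suppose $j\ge2$ and some block $B$ has $|B|\ge k/2$. Substituting $\partial_BD=\sum_e(\partial_Bz_e)D_e$ shows that the term has rank at most $s$ across $B$.

Otherwise every block has size less than $k/2$. Let $A=B_1\cup\dots\cup B_i$ be the shortest initial union with $|A|\ge k/4$. Then $|A|<3k/4$, so $i<j$. Split the product just before the factor $\partial_{B_{i+1}}D$. That factor has at most $s$ nonzero rows, so the term has rank at most $s$ across $\{\row\}\cup A$.

The sets chosen depend only on the partitions, and $s\le q^{2L}$.
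\end{proof}

\subsection{Evaluating a spectral point}
The next proposition is the only place where Theorem \ref{flat} is applied.

\begin{proposition}\label{price}
Assume Theorem \ref{flat}. Let $\cD$ be a diagram with a placement, and let $w=|H|$. Let $U_1,\dots,U_J$, with $J\ge1$, be sets of vertices such that $|F(U_i)|\ge\rho+\mu$ for all $i$, where $\rho\ge0$ is an integer and $\mu>0$. Put
\[
C=J(1+w+J),\qquad c=\frac{\mu^2}{2wL(1+w+J)} .
\]
If $T_{\cD,q}\in\mathcal Z(d;\rho;U_1,\dots,U_J)$, then $d\ge n^2-Cn^{2-c}$.
\end{proposition}

\begin{proof}
\emph{The sites.} Put $t=\mu/w$. Then $t\le1$, since every force has norm at most $w$. Put $y_i=tF(U_i)/|F(U_i)|$ and
\[
X=\{0\}\cup p(H)\cup\{y_1,\dots,y_J\}.
\]
Let $\lambda$ and $\Phi$ be given by Theorem \ref{flat} for this set. Comparing $W_{x,y}(m)^{\otimes j}=W_{x,y}(m^j)$ with powers of $W_{x,y}(2)$ and letting $j$ grow gives
\[
\Phi(W_{x,y}(m))=m^{\lambda|x-y|}\qquad(m\ge1).
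\]
We have $W_{v_0,-v_0}(2)\le\langle2\rangle\le\bigotimes_{x\ne0}W_{x,0}(2)$, and $X$ lies in the unit ball. Since $\Phi(\langle2\rangle)=2$, it follows that
\begin{equation}\label{lambda}
\frac1{1+w+J}\le\lambda\le\frac12 .
\end{equation}

Regard each element of $\bigotimes_{h\in H}\BC^q$ as an $X$-tensor by putting the factor $h$ at the site $p(h)$. The ends at a single vertex of $\cD$ may go to different sites. The tensor $T=T_{\cD,q}$ becomes a product of $w/2$ wires of dimension $q$ and length $2$. Therefore
\[
\Phi(T)=q^{\lambda w}.
\]

\emph{Tensors of low rank across $U$.} Let $T'=\sum_{i=1}^m\xi_i\otimes\xi_i'$, where $\xi_i$ involves the factors in $H(U)$ and $\xi_i'$ involves the others. For any $y\in X$ we claim that
\[
T'\ \le\ W_{y,0}(m)\otimes\bigotimes_{h\in H(U)}W_{p(h),y}(q)\otimes\bigotimes_{h\notin H(U)}W_{p(h),0}(q).
\]
The wire $W_{y,0}(m)$ and the wires $W_{p(h),y}(q)$ each have a factor at $y$. Apply to these factors the linear form that sends $e_i\otimes e_\alpha$ to the coefficient of $e_\alpha$ in $\xi_i$, for $\alpha\in[q]^{H(U)}$. Do the same at $0$ with $\xi_i'$. Leave the remaining factors, one at $p(h)$ for each $h$, unchanged. The result is $T'$, also when $y$ coincides with some $p(h)$. Applying $\Phi$ and dividing by $\Phi(T)$, we get
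\begin{equation}\label{twocenter}
\frac{\Phi(T')}{\Phi(T)}\ \le\ m^{\lambda|y|}\;q^{\lambda\sum_{h\in H(U)}(|p(h)-y|-1)} .
\end{equation}

\emph{The summands.} Consider a sum \eqref{decomp}. For $T_0$ take $U=\{\row,\col\}$ and $y=v_0$. All $2L$ ends in $H(U)$ sit at $v_0$, so
\[
\Phi(T_0)\le(d/n^2)^\lambda\,\Phi(T).
\]
This holds trivially if $d=0$. For $T_i$ with $i\ge1$, take $U=U_i$, $y=y_i$ and $m=q^\rho$. For a unit vector $p$,
\[
|p-y|=\sqrt{1-2\langle p,y\rangle+|y|^2}\ \le\ 1-\langle p,y\rangle+\tfrac12|y|^2 .
\]
Hence the right side of \eqref{twocenter} is at most $q^{\lambda\tau}$, where
\[
\tau=t\rho-t|F(U_i)|+\tfrac12wt^2\ \le\ -t\mu+\tfrac12wt^2=-\frac{\mu^2}{2w}.
\]
By \eqref{lambda} and $n=q^L$, this gives $\Phi(T_i)\le n^{-c}\,\Phi(T)$.

\emph{Conclusion.} By subadditivity, every sum \eqref{decomp} has $\Phi$-value at most $((d/n^2)^\lambda+Jn^{-c})\Phi(T)$. By Lemma \ref{closed}, so does $T$. Thus
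\[
1\le(d/n^2)^\lambda+Jn^{-c}.
\]
If $Jn^{-c}>1$, the assertion is trivial. Otherwise Bernoulli's inequality and \eqref{lambda} give
\[
d/n^2\ \ge\ (1-Jn^{-c})^{1/\lambda}\ \ge\ 1-Jn^{-c}/\lambda\ \ge\ 1-Cn^{-c}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{crit}}\label{proofcrit}
For (a), take the list of Proposition \ref{jets}(a), with $\rho=L$ and $\mu=\min_i|F(U_i)|-L$. By hypothesis $\mu>0$. Proposition \ref{price} gives
\[
n^2-(n-r)^2+s\ \ge\ n^2-Cn^{2-c},
\]
which is the assertion.

For (b), we may suppose that $\Gamma$ has $s\le n^2$ edges. Take the list of Proposition \ref{jets}(b), with $\rho=2L$ and $\mu=\min_i|F(U_i)|-2L>0$. Proposition \ref{price} gives $s\ge n^2-Cn^{2-c}$.

In both cases the list and $\mu$ depend only on the diagram and its placement, and hence so do $c$ and $C$. \qed

\end{document}
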